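\documentclass[a4paper]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,enumerate,tikz}
\usetikzlibrary{automata,arrows,positioning}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\Supp}{\mathrm{Supp}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\sinit}{s_{\mathsf{init}}}
\newcommand{\Trg}{\mathsf{Trg}}
\newcommand{\Yes}{\mathsf{Yes}}
\newcommand{\No}{\mathsf{No}}
\newcommand{\Win}{\mathsf{Win}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hg}{\mathcal{H}}
\newcommand{\PT}{\mathsf{P}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}

\title{Iterated Admissibility in Concurrent Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the \emph{iterated} elimination of dominated randomised strategies in concurrent games, in the sure and the almost-sure semantics. Basset, Geeraerts, Raskin and Sankur characterised the strategies that survive the first round. We characterise the survivors of every round and prove that they exist, for all Borel objectives and even in the presence of chance states. For $\omega$-regular objectives the elimination stops after finitely many rounds, and assume-admissible synthesis is decidable at every round and in the limit. Without chance states, this problem is $\PT$-complete for B\"uchi objectives and $\PT^{\NP}$-complete for parity objectives. The theory does not extend to arbitrary probabilistic transitions: we give a four-state reachability game in which a player has no admissible strategy.
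\end{abstract}

\section{Introduction}

In a concurrent game, several players move a token on a finite graph by choosing actions at the same time~\cite{dAHK07}. Nobody sees the current choices of the others, so it can be necessary to randomise. An objective may then be required to hold on all outcomes (the \emph{sure} semantics) or with probability one (the \emph{almost-sure} semantics). We treat both.

When each player has his own objective, winning strategies often do not exist. A player can still avoid \emph{dominated} strategies, that is, those for which another strategy wins against a strictly larger set of opponents. The remaining strategies are \emph{admissible}. Players who know that the others reason in this way can discard further strategies, and so on. This iterated elimination is well understood in turn-based games~\cite{Ber07,BRS14}. For concurrent games, Basset, Geeraerts, Raskin and Sankur~\cite{BGRS17} analysed the first round. They showed that admissible strategies exist, and that they are the strategies which are both \emph{locally admissible} (LA) and \emph{strongly cooperative optimal} (SCO). They also reduced \emph{assume-admissible synthesis}, the search for an admissible strategy that wins against all admissible opponents, to a game of imperfect information. To our knowledge, later rounds have not been studied.

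Figure~\ref{fig:run} shows why they matter; we use it as a running example, in the almost-sure semantics. Player~1 wants to reach $\Trg$, and player~2 wants to reach $s_1$ or $s_2$. From $s_1$, player~1 wins by playing $f$ and $g$ at random, but he needs player~2 to get there. The action $y$ is useless to him and disappears in the first round. Playing $y'$ forever is admissible for player~2, so assume-admissible synthesis fails. In the second round player~2 knows that $y$ will not be played, and he must eventually play $x'$. From then on, player~1 wins.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[->,>=stealth',auto,initial text={}]
\node[state,initial] (s0) at (0,0) {$s_0$};
\node[state] (s1) at (3.2,0) {$s_1$};
\node[state] (t) at (7.2,0) {$\Trg$};
\node[state] (s2) at (-1.5,-1.7) {$s_2$};
\node[state] (s3) at (1.5,-1.7) {$s_3$};
\path (s0) edge[loop above] node {$(x,y')$} (s0)
 (s0) edge node {$(x,x')$} (s1)
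 (s0) edge node[swap] {$(y,y')$} (s2)
 (s0) edge node {$(y,x')$} (s3)
 (s1) edge[loop above] node {$(f,g'),(g,f')$} (s1)
 (s1) edge node {$(f,f'),(g,g')$} (t);
\end{tikzpicture}
\caption{A game that needs two rounds. The states $s_2$, $s_3$ and $\Trg$ are sinks.}
\label{fig:run}
\end{figure}

\subparagraph*{Technical contributions}
First, we extend the characterisation and existence theorem of~\cite{BGRS17} to every round of elimination (Theorem~\ref{thm:char}). Objectives are arbitrary Borel sets, and we also allow \emph{chance states}, in which the successor is drawn from a fixed distribution. The main difficulty is that, after the first round, the opponents are bound by infinitary constraints, and so is the strategy that we try to improve.

Second, for $\omega$-regular objectives, we prove that the elimination stops after finitely many rounds, so that iteratively admissible strategies exist (Theorem~\ref{thm:conv}). Assume-admissible synthesis, at any round, reduces to turn-based games of \emph{perfect} information. For the games of~\cite{BGRS17}, which have no chance states, we obtain its exact complexity (Theorem~\ref{thm:synth}): it is $\PT$-complete for B\"uchi objectives, and $\PT^{\NP}$-complete for parity objectives ($\NP$-complete for one round).

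Third, we show that these results cannot be freed of their hypotheses (Proposition~\ref{prop:limits}). If transitions are probabilistic and the history does not reveal which distribution was used, there may be no admissible strategy. For non-regular objectives, no strategy need survive all rounds. Finally, Theorem~1(ii) in the arXiv version of~\cite{BGRS17} asserts that every strategy is weakly dominated by an admissible one. This fails in the almost-sure semantics. We prove that it holds in all other cases: in the sure semantics, for pure strategies, and at every later round.

\subparagraph*{Related works}
Berwanger~\cite{Ber07} introduced iterated admissibility for turn-based graph games. Three-valued values and the shifting of strategies come from his work. Brenguier, Raskin and Sassolas~\cite{BRS14} described the surviving outcomes by means of states where a player could have been helped. They proved $\PSPACE$-completeness for Muller objectives, and solved the B\"uchi case with an oracle for parity games; Remark~\ref{rem:turn} removes that oracle. Assume-admissible synthesis is due to Brenguier, Raskin and Sankur~\cite{BRS17}, whose reduction to four priorities for one round of turn-based B\"uchi games we reuse. Our conditions LA and SCO, our order on actions and our open steps are round-by-round versions of notions from~\cite{BGRS17}.

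Admissibility is known to behave badly with quantitative payoffs~\cite{BPRS16} and when a player cannot observe the state~\cite{BPRS17}. In our counterexamples the objectives are Boolean and all states are visible. Aminof et al.~\cite{AGRZ23} prove that undominated strategies exist for an agent facing a stochastic environment with unknown probabilities. They compare winning probabilities, record actions in histories, and do not iterate.

\section{Preliminaries}

\subparagraph*{Concurrent games played on graphs}
A \emph{game} $\G$ has a finite set $P$ of players, a finite set $S$ of states, an initial state $\sinit$, and a finite non-empty set $\Sigma_p(s)$ of actions for each player $p$ and state $s$. In a \emph{chance state}, every player has a single action and the successor is drawn from a fixed distribution. In any other state, the joint action determines the successor. We write $-p$ for the players other than $p$, and $\delta(a,c)$ for the successor of the current state when $p$ plays $a$ and $-p$ plays $c$. The games of~\cite{BGRS17} are the \emph{chance-free} ones. Stochastic games with visible actions fit our model, by inserting a chance state for each joint action.

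A \emph{history} is a finite path from $\sinit$, and a \emph{run} is an infinite one. A \emph{play} is a run together with joint actions that produce it. A \emph{step} leads from a history $g$ to a successor $gs$; it is a \emph{chance step} if $g$ ends in a chance state. Every history counts as a prefix and an extension of itself. An \emph{antichain} is a set of histories none of which is a proper prefix of another.

\subparagraph*{Randomised strategies}
A \emph{strategy} $\sigma$ of $p$ maps each history $h$ to a distribution $\sigma(h)$ on the available actions. Thus players see states but not actions. The strategy is \emph{pure} if all these distributions are Dirac. A \emph{profile} $\pi$ has one strategy per player, and is also written $(\sigma,\tau)$ with $\tau$ a tuple of strategies of $-p$. A \emph{selection} of a strategy or profile is a pure one that picks its actions in the supports of the given one.

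A profile $\pi$ started at any history $h$ defines a probability measure on the plays, and on the runs, that extend $h$. It \emph{reaches} $g$ from $h$ if $g$ has positive probability. Its \emph{outcomes} are the plays, or runs, all of whose finite prefixes have positive probability.

\subparagraph*{Winning conditions}
Each player $p$ has a Borel set $\Phi_p$ of runs as objective. We fix one of the two semantics. A Borel set $X$ of runs or plays is \emph{negligible} for $\pi$ from $h$ if it contains no outcome (sure semantics), or has probability zero (almost-sure semantics). The profile \emph{wins} $X$ from $h$ if the complement of $X$ is negligible. We write $\Box\Diamond$ for `infinitely often' and $\Diamond\Box$ for `from some point on'. A run \emph{stays in} a set $Z$ of histories if all its prefixes that extend the starting history are in $Z$.

Negligible sets are closed under countable unions. The following facts let us treat both semantics together.

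\begin{lemma}\label{lem:basic}
Let $\pi$ and $\pi'$ be profiles started at $h$.
\begin{enumerate}[(F1)]
\item Let $U$ be an antichain of extensions of $h$. A set $X$ is negligible iff its members with no prefix in $U$ form a negligible set and $X$ is negligible from every $u\in U$ that is reached.
\item Suppose that every step within $Z$, from a history that $\pi'$ reaches within $Z$, is at most as likely under $\pi'$ as under $\pi$. A set of runs that stay in $Z$ is negligible for $\pi'$ if it is for $\pi$.
\item If $X$ is negligible for $\pi$, it is negligible for some selection of $\pi$. If $X$ is not negligible for $\pi$, it is not negligible for some selection of $\pi$.
\item A non-negligible set of runs contains a closed non-negligible set of outcomes.
\end{enumerate}
\end{lemma}
\begin{proof}
In the sure semantics all four are immediate; for (F4) take a single run. In the almost-sure semantics, (F1) is countable additivity. For (F2), the inequality passes to cylinders intersected with the closed set of runs that stay in $Z$, and hence to its Borel subsets. For (F3), draw the actions of all histories independently in advance and apply Fubini's theorem. Finally, (F4) is inner regularity.
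\end{proof}

\section{Iterated admissibility}\label{sec:adm}

In this section we describe the survivors of each round by two conditions on histories, prove that these conditions can be met, and then show where the theory stops.

\subparagraph*{Admissible strategies}
Let $Q^0_p$ be the set of all strategies of $p$, and write $Q^k_{-p}=\prod_{q\ne p}Q^k_q$. For $\sigma,\sigma'\in Q^k_p$, we say that $\sigma$ is \emph{weakly dominated} by $\sigma'$, written $\sigma\preccurlyeq_k\sigma'$, if for all $\tau\in Q^k_{-p}$, whenever $(\sigma,\tau)$ wins $\Phi_p$ from $\sinit$, so does $(\sigma',\tau)$. It is \emph{dominated} if moreover $\sigma'\not\preccurlyeq_k\sigma$. Let $Q^{k+1}_p$ be the set of strategies of $Q^k_p$ that no strategy of $Q^k_p$ dominates. The \emph{admissible} strategies are those of $Q^1_p$, and the \emph{iteratively admissible} ones are those of $Q^\infty_p=\bigcap_kQ^k_p$.

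\subparagraph*{Values of histories}
By induction on $k$, we define a non-empty set $A^k_p(h)$ of \emph{allowed} actions and a set $R^k_p(h)$ of strategies, for all $p$ and $h$. The latter are meant to behave from $h$ on like survivors of $k$ rounds. For $k=0$ we take all available actions and all strategies. Products over $-p$ and over $P$ are written $A^k_{-p}$, $R^k_{-p}$ and $A^k$, $R^k$.

Let $T^k$ be the set of histories that can be produced with actions from $A^k$. An extension $g$ of $h$ is \emph{$k$-compatible} with a strategy $\sigma$ of $p$ from $h$ if its steps after $h$ can be produced with actions of $p$ from the support of $\sigma$ and actions of $-p$ from $A^k_{-p}$.

A \emph{$k$-helper} of $\sigma$ at $h$ is a $\tau\in R^k_{-p}(h)$ such that $(\sigma,\tau)$ wins $\Phi_p$ from $h$. We call $\sigma$ \emph{$k$-winning} at $h$ if every member of $R^k_{-p}(h)$ is a $k$-helper. The \emph{value} $\chi^k_p(h)$ is
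\begin{itemize}
\item $-1$ if $h\notin T^k$, or if $h$ has a prefix $g$ at which no member of $R^k_p(g)$ has a $k$-helper;
\item otherwise $1$, if some member of $R^k_p(h)$ is $k$-winning at $h$;
\item otherwise $0$.
\end{itemize}
The value $-1$ is inherited by extensions. This matters with chance states: if one branch of a chance state is hopeless, what $p$ does on the others is irrelevant.

\subparagraph*{Locally admissible and strongly cooperative optimal strategies}
Let $h$ end in a non-chance state, $a\in A^k_p(h)$ and $c\in A^k_{-p}(h)$. Define the \emph{result} $\out^k_h(a,c)$ to be $\bot$, the state $\delta(a,c)$, or $\top$, according to whether $\chi^k_p(h\,\delta(a,c))$ is $-1$, $0$ or $1$. Order results by $\bot<s<\top$, with distinct states incomparable. Put
\[
a\le^k_h b\quad\text{iff}\quad \out^k_h(a,c)\le\out^k_h(b,c)\ \text{ for all } c\in A^k_{-p}(h).
\]
Two actions are \emph{$k$-equivalent} if they have the same results. Let $A^{k+1}_p(h)$ be the set of maximal elements of $A^k_p(h)$. In a chance state the only action stays allowed. A strategy $\sigma$ of $p$ is
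\begin{itemize}
\item \emph{$k$-LA} at $g$ if $\Supp(\sigma(g))$ consists of pairwise $k$-equivalent actions of $A^{k+1}_p(g)$;
\item \emph{$k$-SCO} at $g$ if it has a $k$-helper at $g$ when $\chi^k_p(g)\ge0$, and is $k$-winning at $g$ when $\chi^k_p(g)=1$.
\end{itemize}
For $N\in\N\cup\{\infty\}$, it is \emph{$k$-good up to $N$} from $h$ if it is $k$-LA and $k$-SCO at every history of length at most $N$ that is $k$-compatible with it from $h$. We complete the induction by setting
\[
R^{k+1}_p(h)=\{\sigma\in R^k_p(h)\mid \sigma\text{ is $k$-good up to $\infty$ from }h\}.
\]
At a history of value $-1$, both conditions hold for any strategy that plays allowed actions.

\begin{example}
In Figure~\ref{fig:run}, $s_0$ has value $0$ for both players at round $0$. The results of $x$ are $(\top,s_0)$ and those of $y$ are $(\bot,\bot)$, so $A^1_1(s_0)=\{x\}$. For player~2, $x'$ gives $(\top,\bot)$ and $y'$ gives $(s_0,\top)$, so both stay allowed. Now $\chi^1_2(s_0)=1$. Both actions remain maximal, but playing $y'$ forever is not $1$-SCO. Hence $\chi^1_1(s_0)=0$ and $\chi^2_1(s_0)=1$.
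\end{example}

We use three consequences of the definitions without further mention. Membership in $R^k_p(h)$ depends only on the moves at extensions of $h$. If $\sigma\in R^k_p(h)$ and $g$ is $k$-compatible with $\sigma$ from $h$, then $\sigma\in R^k_p(g)$ and $\Supp(\sigma(g))\subseteq A^k_p(g)$. If $\pi\in R^k(h)$ reaches $g$, then $g$ is $k$-compatible with each component of $\pi$, so $\pi\in R^k(g)$.

The proofs rest on the following property, called $(C_k)$. For all $p$ and $h$:
\begin{enumerate}[(a)]
\item $R^k_p(h)\neq\emptyset$.
\item If $\sigma$ plays a single action of $A^k_p(h)$ at $h$, and $\sigma\in R^k_p(hs)$ for all successors $hs$, then $\sigma\in R^k_p(h)$.
\item Let $\sigma\in R^k_p(h)$ and let $U$ be an antichain of extensions of $h$. If $\sigma'$ agrees with $\sigma$ at all histories with no prefix in $U$, and $\sigma'\in R^k_p(u)$ for all $u\in U$, then $\sigma'\in R^k_p(h)$.
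\end{enumerate}
Lemmas~\ref{lem:val} and~\ref{lem:improve} assume $(C_j)$ for $j\le k$, and Lemma~\ref{lem:closure} discharges this assumption. We say that $\sigma$ is \emph{$k$-coherent} from $h$ if its support consists of $k$-equivalent actions at each history of value $0$ that is $k$-compatible with it from $h$.

\begin{lemma}\label{lem:val}
Assume $(C_j)$ for $j\le k$. In (i)--(iii), assume also $\chi^k_p(h)\ge0$.
\begin{enumerate}[(i)]
\item A profile of $R^k(h)$ that wins $\Phi_p$ from $h$ reaches no history of value $-1$.
\item If $\sigma\in R^k_p(h)$ is $k$-winning at $h$, then all histories $k$-compatible with $\sigma$ from $h$ have value $1$, and $\sigma\in R^{k+1}_p(h)$.
\item If $h$ ends in a chance state, its successors have value at least $\chi^k_p(h)$. Otherwise each action of $A^{k+1}_p(h)$ has a result other than $\bot$, and has only the result $\top$ if $\chi^k_p(h)=1$.
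\item Let $k\ge1$. If $\chi^{k-1}_p(h)=-1$ then $\chi^k_p(h)=-1$. If $\chi^{k-1}_p(h)=1$, $h\in T^k$, and $\chi^k_p\geq 0$ on the proper prefixes of $h$, then $\chi^k_p(h)=1$. In particular, $\chi^k_p(h)=0$ implies $\chi^j_p(h)=0$ for all $j\le k$.
\item If $k\ge1$, every member of $R^k_p(h)$ is $k$-coherent from $h$.
\end{enumerate}
\end{lemma}
\begin{proof}
Point (i) follows from (F1). For (ii), let $hs$ be $k$-compatible with $\sigma$ through $c$, and let $\tau\in R^k_{-p}(hs)$. By (a) and (b), $\tau$ extends to a member of $R^k_{-p}(h)$ that plays $c$ at $h$. So $\sigma$ is $k$-winning at $hs$, which has value $1$. The actions of $\sigma(h)$ thus have only the result $\top$, and are maximal and equivalent. Repeat the argument along compatible histories.

For (iii), points (i) and (ii) settle the chance case. Otherwise they provide an action of $A^k_p(h)$ with the stated property, and every maximal action then has it too.

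For (iv), the sets $T^k$ and $R^k$ decrease with $k$. If $\chi^{k-1}_p(h)=1$, every member of $R^k_p(h)$ is $(k-1)$-winning, hence $k$-winning, at $h$, and $R^k(h)\neq\emptyset$. For (v), the actions in question are $(k-1)$-equivalent, and by (iv) their results $\bot$ and $\top$ persist at round $k$.
\end{proof}

\subparagraph*{Characterisation and existence}
The next lemma improves a strategy without leaving $R^k_p(h)$. Infinitely many local changes could destroy the SCO conditions of earlier rounds. To prevent this, the new strategy always follows a guide that has a $k$-helper.

\begin{lemma}\label{lem:improve}
Assume $(C_j)$ for $j\le k$. Let $\sigma\in R^k_p(h)$ and $N\in\N\cup\{\infty\}$. If $N=\infty$ and the semantics is almost-sure, assume that $\sigma$ is $k$-coherent from $h$. Then some $\sigma'\in R^k_p(h)$ is $k$-good up to $N$ from $h$, and every $k$-helper of $\sigma$ at $h$ is a $k$-helper of $\sigma'$.
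\end{lemma}
\begin{proof}
Values, helpers and compatibility refer to round $k$ unless stated otherwise. If $h$ has value $-1$, take $\sigma'=\sigma$. If it has value $1$, take a winning member of $R^k_p(h)$. Suppose that it has value $0$.

A \emph{guide} at $g$ is a member of $R^k_p(g)$ that has a helper at $g$. Every history of value $0$ has a coherent guide, by (F3) if $k=0$ and by Lemma~\ref{lem:val}(v) otherwise. We build $\sigma'$ together with a tree $Z$ of histories of value $0$ and a guide $\gamma_g$ at each $g\in Z$. The root is $h$. Its guide is $\sigma$ if $\sigma$ is a guide, and any coherent guide otherwise.

Let $g\in Z$. If $|g|>N$, then $g$ is a leaf and $\sigma'$ follows $\gamma_g$ from $g$ on. Otherwise pick $a\in\Supp(\gamma_g(g))$ and $b\in A^{k+1}_p(g)$ with $a\le^k_g b$, and let $\sigma'$ play $b$ at $g$. Consider each successor $gs$.
\begin{itemize}
\item If $gs$ has value $0$ and is compatible with $b$, put it in $Z$. Keep the guide $\gamma_g$ if $gs$ is compatible with it and it is still a guide at $gs$. Otherwise take any coherent guide.
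\item In all other cases, $\sigma'$ follows from $gs$ on a member of $R^k_p(gs)$, chosen winning if $gs$ has value~$1$.
\end{itemize}

\noindent\textbf{Claim.} For $g\in Z$, every helper $\tau$ of $\gamma=\gamma_g$ at $g$ is a helper of $\sigma'$.

We show by induction that each $g'\in Z$ reached by $(\sigma',\tau)$ is reached by $(\gamma,\tau)$ and has guide $\gamma$. Let $g'$ be such a history, not a leaf, with actions $a\le^k_{g'} b$ as above. If $g'$ ends in a chance state, both profiles have the same successors, and none has value $-1$. Otherwise, for $c\in\Supp(\tau(g'))$, Lemma~\ref{lem:val}(i) gives $\out^k_{g'}(a,c)\ne\bot$. So $\out^k_{g'}(b,c)$ is $\top$ or equals $\out^k_{g'}(a,c)$. In both situations a successor of value $0$ is reached by $(\gamma,\tau)$, so $\tau$ still helps $\gamma$ there and the guide is kept.

It follows that $(\sigma',\tau)$ leaves $Z$ only at histories of value $1$ or through leaves, and it wins from both. If $N$ is finite, no run stays in $Z$. If $N=\infty$, the outcomes of $(\sigma',\tau)$ that stay in $Z$ are outcomes of $(\gamma,\tau)$, which settles the sure semantics. In the almost-sure semantics $\gamma$ is coherent. Then each step within $Z$ is at most as likely under $(\sigma',\tau)$ as under $(\gamma,\tau)$, and (F2) applies. This proves the claim.

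\smallskip
The claim at $h$ gives the assertion on helpers. Let $j\le k$, and let $g\in Z$ not be a leaf. Then $\sigma'$ plays a single action of $A^{k+1}_p(g)\subseteq A^{j+1}_p(g)$, so it is $j$-LA at $g$. Moreover $\chi^j_p(g)=0$, and the claim provides a $k$-helper, which is a $j$-helper. So $\sigma'$ is $j$-SCO at $g$. Every other extension of $h$ extends a history $u$ from which $\sigma'$ follows a member of $R^k_p(u)$. Hence $\sigma'\in R^k_p(h)$. If such a $u$ is compatible with $\sigma'$ and $|u|\le N$, its value is $\pm1$. Lemma~\ref{lem:val}(ii) then shows that $\sigma'$ is $k$-good up to $N$.
\end{proof}

\begin{lemma}\label{lem:closure}
Property $(C_k)$ holds for all $k$.
\end{lemma}
\begin{proof}
It is trivial for $k=0$. We assume it up to $k$ and prove $(C_{k+1})$.

\noindent\textbf{Proof of (a):} Apply Lemma~\ref{lem:improve} with $N=\infty$ to a member of $R^k_p(h)$, chosen pure if $k=0$.

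\noindent\textbf{Proof of (b):} By $(C_k)$ we have $\sigma\in R^k_p(h)$, so it remains to check that $\sigma$ is $k$-SCO at $h$. We use Lemma~\ref{lem:val}(iii). If $\chi^k_p(h)=1$, all compatible successors have value $1$, and $\sigma$ is $k$-winning at each of them. If $\chi^k_p(h)=0$, some allowed action of $-p$ leads only to successors of value at least $0$. There $\sigma$ has $k$-helpers, and $(C_k)$ combines them into a $k$-helper at $h$.

\noindent\textbf{Proof of (c):} By $(C_k)$ we have $\sigma'\in R^k_p(h)$. It remains to check that $\sigma'$ is $k$-SCO at a compatible history $g$ with no prefix in $U$. We know that $\sigma$ is. If $\chi^k_p(g)=1$, all $u\in U$ that are compatible with $\sigma$ from $g$ have value $1$. So $\sigma'$ is $k$-winning at each of them, and at $g$ by (F1). If $\chi^k_p(g)=0$, let $\tau$ be a $k$-helper of $\sigma$ at $g$. Each $u\in U$ reached by $(\sigma,\tau)$ has value at least $0$. Replacing $\tau$ from each such $u$ by a $k$-helper of $\sigma'$ gives a $k$-helper of $\sigma'$ at $g$, by $(C_k)$ and (F1).
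\end{proof}

Conversely, a good strategy cannot be strictly improved.

\begin{lemma}\label{lem:rigid}
Let $\sigma,\sigma'\in R^k_p(\sinit)$ be such that every $k$-helper of $\sigma$ at $\sinit$ is a $k$-helper of $\sigma'$. If $\sigma$ is $k$-good up to $N+1$, then $\sigma'$ is $k$-good up to $N$. If $N=\infty$, the two strategies have the same $k$-helpers at $\sinit$.
\end{lemma}
\begin{proof}
We omit $k$. If $\sinit$ has value $-1$ there is nothing to prove. If it has value $1$, both strategies are winning and Lemma~\ref{lem:val}(ii) applies. Otherwise let $Z$ be the set of histories compatible with $\sigma$ all of whose prefixes have value $0$. We prove the following for $g\in Z$ with $|g|\le N$, by induction on $|g|$:
\begin{enumerate}[(1)]
\item $\sigma'$ has a helper at $g$;
\item the actions in the supports of $\sigma(g)$ and $\sigma'(g)$ are all equivalent;
\item $\sigma'$ is winning at each successor of $g$ that has value $1$ and is compatible with it.
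\end{enumerate}
By (2) for the proper prefixes of $g$, some allowed actions of $-p$ produce each non-chance step of $g$ with probability one, whether $p$ plays $\sigma$ or $\sigma'$. Take a helper of $\sigma$ at $g$. By $(C_k)$, it extends to a member of $R_{-p}(\sinit)$ that plays these actions and helps $\sigma$ at each history branching off $g$ at a chance step. This extension helps $\sigma$ at $\sinit$. So it helps $\sigma'$, and with $\sigma'$ it reaches $g$. Therefore
\begin{equation}\label{eq:helper}
\text{every helper of $\sigma$ at $g$ is a helper of $\sigma'$ at $g$.}
\end{equation}
This gives (1). Suppose that $g$ ends in a chance state and $gs$ has value $1$. As $\sigma$ is winning at $gs$, any member of $R_{-p}(gs)$ extends to a helper of $\sigma$ at $g$. So \eqref{eq:helper} gives (3), and (2) is trivial.

Otherwise let $a\in\Supp(\sigma(g))$, $b\in\Supp(\sigma'(g))$ and $c\in A_{-p}(g)$ with $\out_g(a,c)\neq\bot$, and let $s=\delta(b,c)$. Playing $c$ at $g$ and helping $\sigma$ afterwards is a helper of $\sigma$ at $g$. Suppose $\out_g(a,c)\ne s$. Then $\sigma$ and $c$ lead either only to histories of value $1$, or to a single history other than $gs$. In both cases the helper can be any member of $R_{-p}(gs)$ from $gs$ on. By \eqref{eq:helper}, $\sigma'$ is winning at $gs$, and $\out_g(b,c)=\top$. Thus $a\le_g b$. Since $a$ is maximal, (2) follows. If $\out_g(b,c)=\top$, then $\out_g(a,c)=\top$ by (2), and the argument just given yields (3).

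By (1)--(3) and Lemma~\ref{lem:val}(ii), $\sigma'$ is good up to $N$. Now let $N=\infty$ and let $\tau$ help $\sigma'$. By (2), from each history of $Z$ that they reach, $(\sigma,\tau)$ and $(\sigma',\tau)$ give the same probability to each step within $Z$, and to reaching value $-1$. The latter probability is zero by Lemma~\ref{lem:val}(i). Since $\sigma$ is winning at the histories of value $1$ that it reaches, $\tau$ helps $\sigma$ by (F1) and (F2).
\end{proof}

\begin{theorem}[Characterisation and existence]\label{thm:char}
In every game with Borel objectives, in both semantics, and for all $k\in\N$ and $p\in P$:
\begin{enumerate}[(i)]
\item $Q^k_p=R^k_p(\sinit)$. That is, a strategy of $Q^k_p$ survives the next round iff it is $k$-LA and $k$-SCO at all histories $k$-compatible with it.
\item $Q^k_p\ne\emptyset$.
\item Each $\sigma\in Q^k_p$ is weakly dominated by a strategy of $Q^{k+1}_p$, provided that $k\ge1$, or the semantics is sure, or $\sigma$ is pure.
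\end{enumerate}
\end{theorem}
\begin{proof}
We prove (i) by induction on $k$. A member of $R^{k+1}_p(\sinit)$ is not dominated, by Lemma~\ref{lem:rigid} with $N=\infty$. Conversely, let $\sigma\in Q^{k+1}_p$ and $N\in\N$. Lemma~\ref{lem:improve} gives a strategy $\sigma'\in Q^k_p$ that is $k$-good up to $N+1$, with $\sigma\preccurlyeq_k\sigma'$. Since $\sigma$ is not dominated, $\sigma'\preccurlyeq_k\sigma$. By Lemma~\ref{lem:rigid}, $\sigma$ is $k$-good up to $N$. As $N$ is arbitrary, $\sigma\in R^{k+1}_p(\sinit)$.

Point (ii) is now $(C_k)$(a). Point (iii) is Lemma~\ref{lem:improve} with $N=\infty$, together with Lemma~\ref{lem:val}(v).
\end{proof}

\subparagraph*{Limits of the theory}
Consider the following game $\G_\varepsilon$, with states $s,t_0,t_1,\Trg$. In the initial state $s$, player~1 chooses a bit $i$. The next state is $t_i$ with probability $1-\varepsilon$, and $t_{1-i}$ otherwise. In $t_0$ and $t_1$, player~2 either returns to $s$ or moves to the sink $\Trg$, which player~1 wants to reach. The game $\G_0$ is chance-free. The game $\G_{1/3}$ is outside our model, because the history does not show which distribution was used, but the definition of dominance applies to it unchanged.

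\begin{proposition}\label{prop:limits}
\begin{enumerate}[(i)]
\item In $\G_0$, in the almost-sure semantics, no admissible strategy weakly dominates the uniformly random strategy of player~1.
\item In $\G_{1/3}$, in the almost-sure semantics, player~1 has no admissible strategy.
\item In some chance-free turn-based game with open objectives, $Q^\infty_1=\emptyset$ in both semantics.
\end{enumerate}
\end{proposition}
\begin{proof}
\textbf{Proof of (i):} All histories that avoid $\Trg$ have value $0$, so the two bits are never equivalent. By Theorem~\ref{thm:char}, an admissible strategy produces a fixed sequence of bits as long as player~2 returns to $s$. Let player~2 move to $\Trg$ exactly when the bits deviate from this sequence. The admissible strategy loses, while the uniform one wins almost surely.

\noindent\textbf{Proof of (ii):} A strategy of player~1 amounts to a function $\sigma:\{0,1\}^*\to[\frac13,\frac23]$, giving the probability of $t_1$ after each sequence of indices. Let $\mu_\sigma(w)$ be the probability of the word $w$ when player~2 always returns. Given $\sigma$, choose $\nu(w)\in\{\frac13,\frac23\}$ with $|\nu(w)-\sigma(w)|\ge\frac16$. Let $L=\mu_\nu/\mu_\sigma$, and let $U$ be the set of prefix-minimal words with $L\ge2$. Let $\sigma'$ follow $\nu$ until a word of $U$ is produced, and $\sigma$ afterwards.

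One letter multiplies $L$ by at most $2$, so $\mu_{\sigma'}\le4\mu_\sigma$ on all words. Against any $\tau$, every history, and hence every event, is therefore at most four times as likely under $\sigma'$ as under $\sigma$. So $\sigma\preccurlyeq_0\sigma'$.

Let $\tau$ move to $\Trg$ exactly when a word of $U$ is produced. Then $\sigma$ wins with probability $\sum_{w\in U}\mu_\sigma(w)\le\frac12\sum_{w\in U}\mu_\nu(w)\le\frac12$. For $\sigma'$ we use the estimate behind Kakutani's theorem~\cite{Kak48}. Let $\theta<1$ be the maximum of $\sqrt{xy}+\sqrt{(1-x)(1-y)}$ over $x,y\in[0,1]$ with $|x-y|\ge\frac16$. By induction, $\sum_{|w|=n}\sqrt{\mu_\nu(w)\mu_\sigma(w)}\le\theta^n$. The words of length $n$ with no prefix in $U$ have $L<2$, so their total $\mu_\nu$-probability is at most $\sqrt2\,\theta^n$. Thus $\sigma'$ wins almost surely against $\tau$, and dominates $\sigma$.

\noindent\textbf{Proof of (iii):} In the initial state $w$, player~1 either loops or \emph{passes} to $m_2$. In $m_q$, player $q\in\{1,2\}$ either passes to $m_{3-q}$ or \emph{quits}. After he quits, the other player chooses between sinks $e_q$ and $e_0$. Player $q$ wins iff the run reaches $e_q$ and visits $\{m_1,m_2\}$ at most as often as $w$.

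After a quit the other player has lost, so both his choices stay allowed. Hence no history has value $1$ before a sink, and a quit made in time has value $0$ for its author. Suppose that $w$ is left at the $n$-th visit. Number this pass $0$, and the following passes $1,2,\dots$. At round $k$, an allowed pass $i$ has value $0$ for its author iff $i+2\le n$ and pass $i+1$ is allowed; otherwise it has value $-1$. By induction on $k$, looping in $w$ keeps value $0$, and pass $i<n$ belongs to $A^k$ iff $k<n-i$. So each way of leaving $w$ is eventually forbidden. A strategy of $Q^\infty_1$ would loop forever, which is not $0$-SCO.
\end{proof}

\section{Assume-admissible synthesis}

For $k\in\N\cup\{\infty\}$, \emph{assume-admissible synthesis at round $k$} asks whether $p$ has a strategy in $Q^k_p$ that wins against all of $Q^k_{-p}$. The problem of~\cite{BGRS17} is the case $k=1$. For finite $k$, Theorem~\ref{thm:char} says that the answer is positive iff $\chi^k_p(\sinit)=1$. To compute values, we show that all the constraints which the first $k$ rounds put on the outcomes of a player reduce to allowed actions and a single B\"uchi condition.

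\subparagraph*{Outcomes of surviving strategies}
Consider a step from $g$ to $gs$ in which player $q$ plays $a$. The triple $(g,a,s)$ is \emph{$j$-open} for $q$ if the step is not a chance step and some $c\in A^j_{-q}(g)$ satisfies $\delta(a,c)\ne s$ and $\chi^j_q(g\,\delta(a,c))\ge0$. A $j$-open step is $i$-open for all $i\le j$. Let $E^k_q$ be the set of triples $(g,a,s)$ with $a\in A^k_q(g)$ such that, for every $j<k$,
\[
\chi^j_q(g)=-1,\qquad\text{or}\qquad \chi^j_q(g)=0\text{ and }(g,a,s)\text{ is $j$-open for }q.
\]
Define the set of plays
\[
\Psi^k_q=\Phi_q\vee\Box\Diamond E^k_q .
\]
These sets decrease with $k$. When $\chi^{k-1}_q(g)=0$, an allowed step from $g$ is in $E^k_q$ iff it is $(k-1)$-open. The first lemma says that the conditions $\Psi^k_q$ are sufficient.

\begin{lemma}\label{lem:realise}
Let $h\in T^k$ and let $\pi$ be a pure profile. Let $Y$ be a tree of histories rooted at $h$, all reached by $\pi$, on which $\pi$ plays actions of $A^k$. Suppose that the plays that stay in $Y$ and violate some $\Psi^k_q$ are negligible for $\pi$. Then some $\pi'\in R^k(h)$ agrees with $\pi$ on $Y$.
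\end{lemma}
\begin{proof}
Let $\pi'$ agree with $\pi$ on $Y$ and follow a member of $R^k(u)$ from each first history $u$ outside $Y$. We show by induction on $j\le k$ that $\pi'\in R^j(g)$ for all $g\in Y$. For the step from $j<k$, it suffices to check that each $\pi'_q$ is $j$-SCO at each $g\in Y$. Values below are those of $q$ at round $j$.

Suppose that $g$ has value $1$, and let $\tau\in R^j_{-q}(g)$. By Lemma~\ref{lem:val}(iii), the value remains $1$ under $(\pi'_q,\tau)$ until $Y$ is left, and from there $\pi'_q$ is $j$-winning. A play that stays in $Y$ with value $1$ has no step in $E^k_q$, so such plays that violate $\Phi_q$ are negligible for $\pi$. As $\pi$ is pure, it takes each non-chance step within $Y$ with probability one. By (F2), $(\pi'_q,\tau)$ wins $\Phi_q$.

Suppose that $g$ has value $0$. Follow $\pi'$ from $g$ until the first history $u$ such that $u\notin Y$, or $u$ has value $1$, or the step of $\pi$ from $u$ is $j$-open for $q$. Let $U$ be the antichain of these histories. By Lemma~\ref{lem:val}(iii), a step from value $0$ that is not open cannot lead to value $-1$. So each $u\in U$ has value at least $0$.

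Moreover $\pi'_q$ has a $j$-helper at each $u\in U$. In the first case this holds because $\pi'_q\in R^k_q(u)$, and in the second by the previous paragraph. In the third, $-q$ can move to a successor outside $Y$ of value at least $0$ and help from there, by $(C_j)$(b). Replace $\pi'_{-q}$ by these helpers on $U$. The result is in $R^j_{-q}(g)$ by $(C_j)$(c). Its outcomes with $\pi'_q$ that avoid $U$ stay in $Y$ and have no step in $E^k_q$, so those that violate $\Phi_q$ are negligible. Hence it is a $j$-helper at $g$.
\end{proof}

The next three lemmas show that the conditions are also necessary, even against opponents that are not known to survive.

\begin{lemma}\label{lem:open}
Let $\sigma\in R^{j+1}_q(h)$. Consider the plays from $h$ in which $q$ plays in the support of $\sigma$, the others play in $A^j_{-q}$, the value $\chi^j_q$ is always $0$, finitely many steps are $j$-open for $q$, and $\Phi_q$ is violated. They are negligible for every profile.
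\end{lemma}
\begin{proof}
It suffices to fix a history $g$ and to treat the plays of this set that extend $g$ and have no open step from $g$ on. Suppose there are some. Let $Z$ be the set of their histories that extend $g$, and let $\tau$ be a $j$-helper of $\sigma$ at $g$. Consider a non-chance step from $g'$ to $g's$ within $Z$. It is not open for some action of $\sigma(g')$, so all results of that action are $s$ or $\bot$. Since $\sigma$ is $j$-LA, the same holds for all actions of $\sigma(g')$. The profile $(\sigma,\tau)$ never reaches value $-1$, so if it reaches $g'$ it moves to $g's$ with probability one. By induction it reaches all of $Z$. It wins $\Phi_q$, and (F2) concludes.
\end{proof}

\begin{lemma}\label{lem:winning}
Let $\chi^k_q(h)=1$, and let $\sigma\in R^k_q(h)$ be $k$-winning at $h$. For any strategies $\tau$ of $-q$, the plays that use only actions of $A^k$, satisfy $\Psi^k_r$ for all $r\ne q$, and violate $\Phi_q$ are negligible for $(\sigma,\tau)$.
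\end{lemma}
\begin{proof}
We use induction on $k$; the case $k=0$ is trivial. Along the outcomes in question, $\chi^k_q=1$ and so $\chi^{k-1}_q\ge0$. If $\chi^{k-1}_q(g)=1$ at some prefix $g$, then $\sigma$ is $(k-1)$-winning at $g$ and the induction hypothesis applies from $g$. On the other outcomes $\chi^{k-1}_q$ is always $0$. By Lemma~\ref{lem:open} we may keep only those with infinitely many steps in $E^k_q$. Call this set $X$. Its plays satisfy $\Psi^k_r$ for all $r\in P$.

Suppose that $X$ is not negligible. By (F3) and (F4), there are a selection $\pi$ of $(\sigma,\tau)$ and a closed set $F$ of outcomes of $\pi$ in $X$ that is not negligible for $\pi$. The runs that stay in the tree $Y$ of prefixes of $F$ are exactly those of $F$. So Lemma~\ref{lem:realise} gives $\pi'\in R^k(h)$ that agrees with $\pi$ on $Y$. Since $\sigma$ is $(k-1)$-LA and $\chi^{k-1}_q=0$ on $Y$, the steps within $Y$ have the same probabilities under $(\sigma,\pi'_{-q})$ and under $\pi$. Thus $F$ is not negligible for $(\sigma,\pi'_{-q})$, although $\sigma$ is $k$-winning. This is a contradiction.
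\end{proof}

\begin{lemma}\label{lem:necessary}
Let $h\in T^k$ and $I\subseteq P$, and let $\pi$ be a profile with $\pi_q\in R^k_q(h)$ for all $q\in I$. The plays that use only actions of $A^k$, satisfy $\Psi^k_r$ for all $r\notin I$, and violate $\Psi^k_q$ for some $q\in I$ are negligible for $\pi$.
\end{lemma}
\begin{proof}
We use induction on $k$; the case $k=0$ is trivial. By the induction hypothesis, we may keep only outcomes that satisfy $\Psi^{k-1}_r$ for all $r\in P$. Fix $q\in I$ and consider those that violate $\Phi_q$. The ones with a prefix $g$ such that $\chi^j_q(g)=1$ for some $j<k$ are negligible, by Lemma~\ref{lem:winning} at round $j$ from $g$.

On the others, each $\chi^j_q$ with $j<k$ is always $0$ or eventually $-1$. If all are eventually $-1$, all late steps are in $E^k_q$. Otherwise let $j<k$ be the largest round whose value is always $0$. By Lemma~\ref{lem:open}, outside a negligible set, infinitely many steps are $j$-open. Late enough, the values of rounds above $j$ are $-1$ and those of rounds up to $j$ are $0$. So infinitely many steps are in $E^k_q$.
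\end{proof}

\begin{proposition}\label{prop:coop}
Let $h\in T^k$ and let $\Theta$ be a Borel set of runs. Some profile of $R^k(h)$ wins $\Theta$ from $h$ iff some pure profile that uses only actions of $A^k$ wins $\Theta\wedge\bigwedge_q\Psi^k_q$ from $h$.
\end{proposition}
\begin{proof}
From left to right, use Lemma~\ref{lem:necessary} with $I=P$, and (F3). From right to left, apply Lemma~\ref{lem:realise} to the tree of all histories reached by the profile.
\end{proof}

\subparagraph*{The game $\Hg^k_p$}
Proposition~\ref{prop:coop} determines the histories of value $-1$. For $k\ge1$, we separate the values $0$ and $1$ by a turn-based zero-sum game $\Hg^k_p$. Its \emph{region} is the set of histories with $\chi^{k-1}_p=0$ and $\chi^k_p\ne-1$. At a history $g$ of the region, $p$ picks $a\in A^k_p(g)$, and then his antagonist picks a state $\delta(a,c)$ with $c\in A^k_{-p}(g)$. Chance states act as in $\G$. The game stops on leaving the region, and $p$ then wins iff $\chi^k_p\ne-1$. In that case $\chi^{k-1}_p=\chi^k_p=1$.

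The antagonist does not reveal $c$. For $q\ne p$, let $\hat E^k_q$ be the set of triples $(g,a,s)$ for which \emph{some} $c\in A^k_{-p}(g)$ can produce the step together with $a$, and has $(g,c_q,s)\in E^k_q$. Player $p$ wins an infinite play iff it satisfies
\begin{equation}\label{eq:omega}
\Phi_p\ \vee\ \Big(\Box\Diamond E^k_p\ \wedge\ \bigvee_{q\ne p}\big(\neg\Phi_q\wedge\Diamond\Box\neg\hat E^k_q\big)\Big).
\end{equation}
Both sides use pure strategies, and winning is understood in the fixed semantics. Once a strategy of $p$ is fixed, a play of $\Hg^k_p$ is determined by its sequence of states. This is why imperfect information is not needed.

\begin{lemma}\label{lem:game}
For $k\ge1$ and $h\in T^k$, we have $\chi^k_p(h)=1$ iff $p$ wins $\Hg^k_p$ from $h$.
\end{lemma}
\begin{proof}
This is clear outside the region, so let $h$ be in it.

\noindent\textbf{Completeness:} Let $\sigma\in R^k_p(h)$ be $k$-winning, and let $\hat\sigma$ be a selection of $\sigma$. By Lemma~\ref{lem:val}(ii), $\hat\sigma$ never stops the game with a loss. Fix a strategy of the antagonist. We implement it by pure strategies $\tau$ of $-p$ as follows. Among the players $q$ for which the chosen step is in $\hat E^k_q$, \emph{serve} the one served least recently, by playing a witness $c$. If there is no such player, play any allowed $c$ that produces the step. Then a play with infinitely many steps in $\hat E^k_q$ has infinitely many steps in $E^k_q$.

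Since $\sigma$ is $(k-1)$-LA, replacing $\hat\sigma$ by $\sigma$ changes neither the probabilities of the steps within the region nor their membership in $E^k_p$. Consider the outcomes of $(\sigma,\tau)$ that stay in the region and violate $\Phi_p$. By Lemmas~\ref{lem:open} and~\ref{lem:winning}, outside a negligible set, they satisfy $\Box\Diamond E^k_p$ and violate $\Psi^k_q$ for some $q\ne p$. So they satisfy \eqref{eq:omega}.

\noindent\textbf{Correctness:} Let $\hat\sigma$ win $\Hg^k_p$, and let $Y$ be the set of histories of the region that can occur under $\hat\sigma$. It wins from each of them. Let $\sigma$ agree with $\hat\sigma$ on $Y$ and follow a member of $R^k_p(u)$ from each first history $u$ outside $Y$.

Take $g\in Y$ and $\tau\in R^k_{-p}(g)$. The profile $(\sigma,\tau)$ uses allowed actions in $Y$. It leaves $Y$ only at histories with $\chi^{k-1}_p=1$, from which it wins $\Phi_p$. By (F3), its outcomes that stay in $Y$ satisfy \eqref{eq:omega}, outside a negligible set. Those among them that violate $\Phi_p$ satisfy $\Psi^k_p$ and violate some $\Psi^k_q$. They are negligible by Lemma~\ref{lem:necessary} with $I=P\setminus\{p\}$. Hence $\sigma$ is $k$-winning at every $g\in Y$. For $j<k$ we have $\chi^j_p=0$ on $Y$, so $\sigma$ is $j$-LA and $j$-SCO on $Y$. Thus $\sigma\in R^k_p(h)$ and $\chi^k_p(h)=1$.
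\end{proof}

\subparagraph*{Convergence}
An objective is \emph{prefix-independent} if adding or removing a finite prefix does not affect membership. We make $\omega$-regular objectives prefix-independent by a product with deterministic parity automata, which leaves the tree of histories unchanged. The \emph{labels} of round $k$ at $h\in T^k$ are, for all $p$, the value $\chi^k_p(h)$, the set $A^k_p(h)$, and the set of pairs $(a,s)$ with $(h,a,s)\in E^k_p$.

\begin{lemma}\label{lem:stable}
If $T^{k+1}=T^k$ and rounds $k$ and $k+1$ have the same labels, then $Q^{k+1}_p=Q^\infty_p$ for all $p$.
\end{lemma}
\begin{proof}
It suffices to prove $Q^{k+1}_p\subseteq Q^{k+2}_p$ for all $p$. Let $\sigma\in Q^{k+1}_p$ and let $g$ be $(k+1)$-compatible with it. Then $\sigma$ is $(k+1)$-LA at $g$, and it is $(k+1)$-winning at $g$ if the value is $1$. If the value is $0$, let $\tau$ be a $k$-helper of $\sigma$ at $g$. By Lemma~\ref{lem:necessary} and (F3), some selection $\pi$ of $(\sigma,\tau)$ wins $\Phi_p\wedge\bigwedge_q\Psi^k_q$. As the labels agree, Lemma~\ref{lem:realise} gives $\pi'\in R^{k+1}(g)$ with the same outcomes as $\pi$.

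While the value is $0$, the actions of $\sigma$ are equivalent to those of $\pi_p$. So $(\sigma,\pi'_{-p})$ never reaches value $-1$, and its steps between histories of value $0$ are as likely as under $\pi$. It wins from the histories of value $1$. By (F1) and (F2), $\pi'_{-p}$ is a $(k+1)$-helper of $\sigma$ at $g$.
\end{proof}

\begin{theorem}[Convergence]\label{thm:conv}
Suppose that the objectives are all $\omega$-regular, or all Borel and prefix-independent. In both semantics there is $K\in\N$ such that $Q^\infty_p=Q^K_p\ne\emptyset$ for all $p$. In chance-free games with prefix-independent objectives, one can take $K=2m+2$, where $m=\sum_{p,s}|\Sigma_p(s)|$.
\end{theorem}
\begin{proof}
We may assume prefix-independence. A \emph{$k$-arena} is a finite graph whose unfolding is $T^k$, and in which the current vertex determines the last state and the labels of round $k$.

Given a $k$-arena, the sets $A^{k+1}$ and $E^{k+1}$ at a vertex can be read from the labels of that vertex and its successors. Delete the moves that are no longer allowed. By Proposition~\ref{prop:coop}, whether some profile of $R^{k+1}(h)$ wins $\Phi_p$ from $h$ depends only on the vertex of $h$. Call the vertex \emph{$p$-hopeless} if none does. Record along each path the set $D$ of players $p$ for which a $p$-hopeless vertex has been visited. These are the players with $\chi^{k+1}_p=-1$. By Lemma~\ref{lem:game}, the reachable pairs $(v,D)$ form a $(k+1)$-arena. A $0$-arena is obtained from $\G$ in the same way, since the existence of a $0$-winning strategy depends only on the last state.

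For a vertex $v$ of the $k$-arena, let $D(v)$ be the set of players of value $-1$, and call the others \emph{live}. The \emph{weight} of $v$ is the total size of the sets in its labels plus the number of players of value $0$. Call $(v,D(v))$ the \emph{copy} of $v$, if it is reachable. By Lemma~\ref{lem:val}(iv), a copy has the same labels as $v$ or a smaller weight.

Any other vertex $(v,D)$ has some $p\in D\setminus D(v)$, so a path to it visits a $p$-hopeless vertex $u$. Since $D(u)\subseteq D(v)$, player $p$ is live at $u$. Therefore $u$ has no copy, and it has more live players than $(v,D)$.

If every vertex has a copy with the same labels, Lemma~\ref{lem:stable} applies. Otherwise let $i$ be the largest number of live players at a vertex that has no such copy. Let $W_l$ be the total weight of the vertices with $l$ live players. From round $k$ to round $k+1$, $W_l$ is unchanged for $l>i$, and $W_i$ decreases. So $(W_{|P|},\dots,W_0)$ decreases lexicographically, which can happen only finitely often. Non-emptiness follows from Theorem~\ref{thm:char}.

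In a chance-free game, $(C_k)$(b) shows that the allowed successors of a $p$-hopeless vertex are $p$-hopeless. So $D$ is a function of the vertex, and all arenas are subgraphs of $\G$. Call round $k$ \emph{quiet} if $A^{k+1}=A^k$ and $\chi^{k+1}=\chi^k$ on $T^k$. Each value of a state changes at most once, and each state keeps an action for each player. So at most $m$ rounds are not quiet, and for some $k\le2m$ both $k$ and $k+1$ are quiet. Then $E^{k+2}=E^{k+1}$, and Lemma~\ref{lem:stable} applies to $k+1$.
\end{proof}

\subparagraph*{The complexity of synthesis}
We use the following known results on zero-sum games.
\begin{itemize}
\item Sure and almost-sure winning in concurrent parity games are in $\NP\cap\mathsf{coNP}$, and in $\PT$ for B\"uchi objectives~\cite{dAH00,CdAH11}. Sure winning reduces to the turn-based game in which the protagonist moves first.
\item Almost-sure winning in turn-based stochastic parity games is decidable, and pure strategies suffice~\cite{CJH03}.
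\item In turn-based games, a player who wins a Rabin objective has a memoryless winning strategy~\cite{Kla94}, and deciding whether he wins is in $\NP$~\cite{EJ99}. Muller games given by Boolean circuits are $\PSPACE$-complete~\cite{HD05}.
\item Whether some path of a graph satisfies a Streett condition, such as a conjunction of parity conditions, is in $\PT$~\cite{EL87}.
\end{itemize}
Transitions are given by a table of the available joint actions, and $k$ is written in binary or is $\infty$.

\begin{theorem}[Assume-admissible synthesis]\label{thm:synth}
For $\omega$-regular objectives, assume-admissible synthesis at round $k\in\N\cup\{\infty\}$ is decidable in both semantics. In chance-free games, it is
\begin{enumerate}[(i)]
\item $\PT$-complete for B\"uchi objectives;
\item $\PT^{\NP}$-complete for parity objectives, with hardness already for turn-based games and $k=\infty$, and $\NP$-complete for $k=1$;
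\item $\PSPACE$-complete, in the sure semantics, for Muller objectives given by circuits.
\end{enumerate}
\end{theorem}
\begin{proof}
\textbf{Upper bounds:} We compute the arenas of Theorem~\ref{thm:conv} until round $k$, or until Lemma~\ref{lem:stable} applies. The value $1$ at round $0$ is given by a concurrent zero-sum game; by (F3), it does not matter whether the players of $-p$ can correlate. All other values are given by Proposition~\ref{prop:coop} and Lemma~\ref{lem:game}, that is, by finite turn-based games with $\omega$-regular objectives. In the sure semantics chance is treated as an adversary. This proves decidability.

In chance-free games there are polynomially many rounds, and all arenas are subgraphs of $\G$. This gives the upper bound in (iii). For parity objectives each $\Psi^k_q$ is a parity condition, so the test of Proposition~\ref{prop:coop} takes polynomial time. It remains to solve $\Hg^k_p$.

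If each $\Phi_q$ is $\Box\Diamond B_q$, the inner disjunction of \eqref{eq:omega} is the negation of a conjunction of B\"uchi conditions. A counter turns this conjunction into one condition $\Box\Diamond B$. Then \eqref{eq:omega} becomes $\Box\Diamond B_p\vee(\Box\Diamond E^k_p\wedge\Diamond\Box\neg B)$. This is a parity condition with four priorities, solvable in polynomial time.

For parity objectives, the inner disjunction is a Rabin condition $\bigvee_i(\Box\Diamond G_i\wedge\Diamond\Box\neg F_i)$ with polynomially many pairs. Give $p$ a register, into which he may write $i$ at any step of $G_i$. At each step of $E^k_p$ its content is emitted and erased. Replace the second disjunct of \eqref{eq:omega} by: some $i$ is emitted infinitely often while $F_i$ occurs finitely often. This implies the old disjunct. Conversely, let $p$ always keep the index whose $F_i$ occurred least recently. Eventually the indices with finitely many $F_i$ take precedence over all others, so if the old disjunct holds, one of them is emitted infinitely often. We obtain an equivalent Rabin game of polynomial size, which is one query to $\NP$. For $k=1$, the values of round $0$ can be guessed with certificates, so the problem is in $\NP$.

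\smallskip
\noindent\textbf{Lower bounds in (i) and (iii):} Take a turn-based zero-sum game and let the opponent win on every run. None of his strategies is ever eliminated, so the answer at every round is that of the zero-sum game. Reachability games are $\PT$-hard and Muller games are $\PSPACE$-hard.

\smallskip
\noindent\textbf{Lower bound in (ii):} We reduce from the $\PT^{\NP}$-complete problem of sequentially nested satisfiability~\cite{LMS01}. We are given CNF formulas $\varphi_1,\dots,\varphi_n$, where $\varphi_i$ uses the variables $z_1,\dots,z_{i-1}$ and a non-empty private set $V_i$ of variables. The variable $z_i$ is true iff $\varphi_i$ is satisfiable given the values of $z_1,\dots,z_{i-1}$. The question is whether $z_n$ is true.

We build a turn-based game with initial state $\Yes_n$. Its players are $p$, a player $o$, a player $q_\ell$ for each literal $\ell$ over $\bigcup_iV_i$, and a separate owner for each relay below. The first gadget adapts that of Emerson and Jutla~\cite{EJ99}.
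\begin{itemize}
\item From $\Yes_i$, each $q_\ell$ with $\ell$ over $V_i$ in turn either passes or moves to a sink $\Win$. Then $o$ picks a clause of $\varphi_i$, and $p$ picks one of its literals. The literal $z_j$ leads to $\Yes_j$, and $\neg z_j$ leads to $\No_j$. A literal $\ell$ over $V_i$ leads to a state $\ell$ and back to $\Yes_i$.
\item A \emph{relay} to a state is a state whose owner moves either forward to that state or to a \emph{side exit}. There $o$ chooses between a private sink of the owner and a common sink $\mathsf{Lose}$.
\item $D_i$ is the head of a chain of $3i$ relays that ends in a sink $t_i$. In a state $X_i$, player $p$ chooses between $\Yes_i$ and $D_i$. Finally, $\No_i$ is a relay to $X_i$, with owner $r_i$.
\end{itemize}
Player $p$ wins exactly in $\Win$ and the sinks $t_i$, and $o$ always wins. Player $q_\ell$ loses iff $\ell$ is visited infinitely often and its negation finitely often. The owner of $\No_i$, or of a relay of $D_i$, loses exactly in the sinks other than $t_i$ and his private sink. All these are parity objectives.

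The labels of a state depend only on the part of the game reachable from it, so we may treat every state as initial. A move is removed exactly when another allowed move leads to a larger value. The players $o$ and $q_\ell$ have value $1$ everywhere, so their moves stay allowed and $\hat E^k_{q_\ell}=\emptyset$ for $k\ge1$. Hence $\Yes_i$ always has value at least $0$ for $p$, and a side exit always has value $0$ for its owner. By induction on $l$, the side exit of the $l$-th relay counted from $t_i$ is in $A^k$ iff $k<l$, and forward moves in the chain stay allowed. So for $p$ and $r_i$, the state $D_i$ has value $0$ before round $3i$, and $1$ from then on.

We prove the following statements on the values of $p$, by induction on $i$.
\begin{enumerate}[(1)]
\item If $z_i$ is true, $\Yes_i$ has value $1$ from round $3i-1$ on, and $\No_i$ never has value $1$.
\item If $z_i$ is false, $\Yes_i$ never has value $1$, and $\No_i$ has value $1$ from round $3i+2$ on.
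\end{enumerate}
Let $z_i$ be true and $k\ge3i-1$. Fix a satisfying assignment, and let $p$ pick true literals in $\Hg^k_p$. At a clause in the region these moves are allowed, since they lead to value at least $0$ and no move from that clause led to value $1$ at an earlier round. A true literal $z_j$ or $\neg z_j$ leads to value $1$, by induction. A play that stays in the gadget is lost by some $q_\ell$, and has infinitely many open steps for $p$, because $\Win$ is available. So it satisfies \eqref{eq:omega}, and $\chi^k_p(\Yes_i)=1$. Since $\Yes_i$ has value $1$ before $D_i$ does, the move from $X_i$ to $\Yes_i$ is never removed. As $r_i$ loses in $\Win$, he never has value $1$ at $X_i$. The side exit of $\No_i$ therefore stays allowed, which proves (1).

Let $z_i$ be false, and suppose that $k$ is the first round with $\chi^k_p(\Yes_i)=1$. Let all $q_\ell$ pass, and let $o$ pick only clauses with no true literal $z_j$ or $\neg z_j$. By induction, a winning $p$ must answer with literals over $V_i$, so the play stays in the gadget and violates $\Phi_p$. Thus $k\ge1$. None of the states visited has value $1$ at round $k-1$, since otherwise $\Yes_i$ or the target of a false literal would. By Lemma~\ref{lem:game}, $p$ can force some $q_\ell$ to lose, as no other opponent loses on such runs. This is a Rabin objective, so he can do so with a memoryless strategy. That strategy does not pick opposite literals in two clauses, for $o$ could alternate between them. So it satisfies $\varphi_i$, a contradiction.

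Hence $\Yes_i$ keeps value $0$. The move from $X_i$ to $D_i$ is never removed, and it is the only one in $A^{3i+1}$. So $r_i$ has value at least $0$ at $X_i$ throughout, and value $1$ from round $3i+1$ on. Only the forward move of $\No_i$ remains in $A^{3i+2}$, which proves (2).

The answer for $k=\infty$ is thus positive iff $z_n$ is true. For $n=1$ the argument for (1) works at every round $k\ge1$, which gives $\NP$-hardness for $k=1$.
\end{proof}

\begin{remark}\label{rem:turn}
In the sure semantics, the pure members of $Q^k_p$ are exactly the survivors of the elimination restricted to pure strategies. This follows by induction on $k$: a strategy is weakly dominated by its selections, and it wins against $\tau$ iff it wins against all selections of $\tau$. Our results therefore apply to the turn-based setting of~\cite{BRS14}. Their winning coalition problem asks for an iteratively admissible profile under which given players win and given players lose. By Proposition~\ref{prop:coop} and the proof of Theorem~\ref{thm:synth}, it is in $\PT$ for B\"uchi objectives.
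\end{remark}

\begin{remark}
Theorem~\ref{thm:synth} concerns decision problems; we do not bound the memory of the witnessing strategies. It also leaves open the exact complexity in two decidable cases: games with chance states, and Muller circuits in the almost-sure semantics.
\end{remark}

\end{document}
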